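\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\crn}{cr}
\DeclareMathOperator{\CRN}{CR}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rank}{rank}
\newcommand{\rcrn}{\overline{\operatorname{cr}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Crossing numbers of complete tripartite graphs without flag algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gethner, Hogben, Lidick\'y, Pfender, Ruiz, and Young bounded the rectilinear crossing number of $K_{n_1,n_2,n_3}$ above by an explicit function $A(n_1,n_2,n_3)$. For large $n$ they also proved $\rcrn(K_{n,n,n})\ge0.973A(n,n,n)$ and $\crn(K_{n,n,n})\ge0.666A(n,n,n)$, the first by a computer calculation with flag algebras. We replace this calculation with a short self-contained proof that estimates the rank of one matrix. The proof does not need straight edges, so it gives both lower bounds at once, in the stronger form $\crn(K_{n,n,n})\ge0.9736A(n,n,n)$. We also shorten the proofs of their upper bound and of their limit formula for balanced complete multipartite graphs.
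\end{abstract}

\section{Introduction}

Our subject is the estimates of Gethner et al.\ \cite{G} for the crossing numbers of complete tripartite graphs, and above all their lower bound. This section fixes notation, recalls what is known, states the theorems, and says which ideas are borrowed.

A drawing of a graph in the plane is \emph{good} if adjacent edges meet only at their common endpoint, two independent edges are disjoint or meet in a single crossing, and no three edges cross at one point. The \emph{crossing number} $\crn(G)$ is the least number of crossings in a good drawing of $G$. Requiring straight edges gives the \emph{rectilinear crossing number} $\rcrn(G)\ge\crn(G)$. Put
\[
z(n):=\binom{\lceil n/2\rceil}{2}+\binom{\lfloor n/2\rfloor}{2}=\Bigl\lfloor\frac n2\Bigr\rfloor\Bigl\lfloor\frac{n-1}2\Bigr\rfloor .
\]
Zarankiewicz \cite{Z} drew $K_{m,n}$ with $z(m)z(n)$ crossings. In 2026 OpenAI \cite{OB,OC} gave proofs that this is optimal and that Hill's formula for $\crn(K_n)$ holds. Harborth's corresponding conjecture for complete multipartite graphs \cite{H} is listed as open in \cite{SS}. For three parts, the value conjectured in \cite{G} is
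\[
A(n_1,n_2,n_3):=\sum_{i=1}^3\Bigl(z(n_j)z(n_k)+z(n_i)\Bigl\lfloor\frac{n_jn_k}2\Bigr\rfloor\Bigr),\qquad\text{where }\{i,j,k\}=\{1,2,3\}.
\]
In particular $A(n,n,n)=\frac9{16}n^4+O(n^3)$. The following two theorems are proved in Section~\ref{s2}.

\begin{thm}[\cite{G}]\label{upper}
Every complete tripartite graph satisfies $\rcrn(K_{n_1,n_2,n_3})\le A(n_1,n_2,n_3)$.
\end{thm}

\begin{thm}\label{lower}
As $n\to\infty$,
\[
\rcrn(K_{n,n,n})\ge\crn(K_{n,n,n})\ge\Bigl(\frac{44+4\sqrt2}{51}-O(1/n)\Bigr)A(n,n,n).
\]
Thus both crossing numbers exceed $0.9736A(n,n,n)$ when $n$ is large.
\end{thm}

Theorem~\ref{lower} contains Theorems 1.2 and 1.3 of \cite{G}, which give the constants $0.666$ for $\crn$ and $0.973$ for $\rcrn$. The only earlier proof of the latter known to us is the one in \cite{G}. It uses a database of order types, 6595 flags, 42 types, and a rounded solution of a semidefinite program. The solution of the bipartite problem does not readily replace it, since counting crossings in the three subgraphs $K_{n,2n}$ gives only $2/3$. We derive Theorem~\ref{lower} by averaging one inequality, which is proved in Section~\ref{s3}.

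\begin{thm}\label{weighted}
Let $m\ge n\ge8$ be even, and take a good drawing of $K_{m,n,n}$. Let $X_i$ count the crossings in which exactly $i$ of the two edges join the second part to the third. Then, with an absolute implied constant,
\[
X_0+4X_1+8X_2\ge\tfrac14m^2n^2+mn^3-O(m^3).
\]
\end{thm}

The closest earlier work is \cite{OB,OC}, together with its exposition and extension in \cite{SS}. From there we take three ideas: evaluating Tutte's intersection pairing \cite{T} on flows made from interpolation weights, the nondegenerate form determined by the order of the edges at a vertex, and the use of the factor $x-x'$. Lemmas~\ref{pairing} and~\ref{local} are variants of lemmas in those papers. Our rank estimate is modeled on lower bounds for Waring rank \cite{RS,CC}. What we add is a system of moving interpolation nodes whose collisions represent the edges between the second and third parts, and a limit that halves the cost of crossings among these edges. No result of the cited papers is assumed.

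The remaining theorem of \cite{G} concerns the complete $r$-partite graph $K_{r\times n}$ with parts of size $n$. Let $\CRN(G)$ be the greatest number of crossings in a good drawing of $G$. Let $\sigma(r,n)$ be the expected number of crossings when the vertices of $K_{r\times n}$ are independent uniform points on a sphere, joined by shortest arcs. For completeness, Section~\ref{s4} gives a brief proof.

\begin{thm}[\cite{G}]\label{zeta}
For fixed $r\ge2$, $\displaystyle\lim_{n\to\infty}\frac{\sigma(r,n)}{\CRN(K_{r\times n})}=\frac{3(r^2-r)}{8(r^2+r-3)}$.
\end{thm}

\section{Proofs of Theorems \ref{upper} and \ref{lower}}\label{s2}

Call the parts $V_1,V_2,V_3$. The four endpoints of a crossing are spread over the parts as $(2,2)$ or $(2,1,1)$, and endpoints in the same part lie on different edges. The upper bound uses the alternating 3-line drawing of \cite{G}; one separation argument handles both types of crossing.

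\begin{proof}[Proof of Theorem \ref{upper}]
Take unit vectors with $e_1+e_2+e_3=0$, and number the vertices of each part from $1$. Put the odd vertices of $V_i$ at points $te_i$ with $0<t<1$, and the even ones at points $-te_i$ with $t>2$. Generic choices give a good rectilinear drawing.

Suppose $ap$ crosses $a'q$, where $a,a'\in V_i$. Then $p$ and $q$ lie on the same side of the line $\mathbb Re_i$. So either they lie on one ray from the origin, or they are $se_j$ and $-te_k$ with $0<s<1$ and $t>2$. The line $pq$ meets $\mathbb Re_i$ at $0$ in the first case and at $-e_i/(1/s-1/t)$ in the second. In both cases it separates the odd vertices of $V_i$ from the even ones. The crossing forces $a$ and $a'$ to lie on one side of this line, so they have the same parity.

Thus in every crossing, endpoints in the same part have the same parity, and in type $(2,1,1)$ the other two endpoints have opposite parities. There are $z(n_i)$ pairs of equal parity in $V_i$. There are $\lfloor n_jn_k/2\rfloor$ pairs of opposite parity in $V_j\times V_k$, as on a chessboard. Four points carry at most one crossing, so the total is at most $A(n_1,n_2,n_3)$.
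\end{proof}

Next we deduce the lower bound from Theorem~\ref{weighted}.

\begin{proof}[Proof of Theorem \ref{lower}]
Take a good drawing $D$ of $K_{m,m,m}$ with $m$ large. After deleting at most one vertex from each part, we may assume $m$ is even. Let $\rho=(2-\sqrt2)/4$, and choose an even $n=\rho m+O(1)$. Keep one part whole and keep independent random $n$-subsets of the other two. Apply Theorem~\ref{weighted}, take expectations, and add over the three choices of the whole part.

Up to an error $O(1/m)$, a crossing of type $(2,2)$ contributes $\rho^2+\rho^2+8\rho^4$ to the left side, and one of type $(2,1,1)$ contributes $\rho^2+4\rho^3+4\rho^3$. These are equal, because $8\rho^2-8\rho+1=0$. Since $D$ has $O(m^4)$ crossings, its number of crossings is at least
\[
\frac{3(\rho^2/4+\rho^3)}{\rho^2+8\rho^3}\,m^4-O(m^3)=\frac{44+4\sqrt2}{51}\cdot\frac9{16}m^4-O(m^3).\qedhere
\]
\end{proof}

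\begin{rem}
We do not reach the conjectured constant $1$. For the drawing of $K_{m,n,n}$ above, the two sides of Theorem~\ref{weighted} differ by $n^4/2+O(m^3)$.
\end{rem}

\section{Proof of Theorem \ref{weighted}}\label{s3}

We construct a sum of $2(X_0+4X_1+8X_2)$ matrices of rank at most one, and show that a limit of this sum is block triangular with blocks of large rank. Three lemmas are needed.

Write $m=2h$ and $W=V_2\cup V_3$. The letters $a,b,c,v$ denote vertices of $V_1,V_2,V_3,W$, respectively. Direct the edges as $a\to v$ and $c\to b$. A \emph{circulation} is a complex function on the edges whose inflow equals its outflow at every vertex.

\begin{lem}\label{pairing}
There are numbers $I(e,e')$ for all edges $e,e'$, and a linear order $\prec_a$ on $W$ for each $a$, such that:
\begin{enumerate}
\item $I(e,e')=0$ if $e$ and $e'$ are independent and do not cross;
\item $I(av,av')$ is $1$ if $v\prec_av'$, and $0$ if $v'\prec_av$;
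\item $\sum_{e,e'}I(e,e')\varphi(e)\psi(e')=0$ for all circulations $\varphi,\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
Deform the drawing so that its edges are polygonal, no segment is horizontal, and all edges leave each $a$ upward. Let $\prec_a$ list the edges at $a$ from right to left. Translate a copy of the drawing slightly to the right, and let $I(e,e')$ be the signed number of intersections of $e$ with the copy of $e'$. Property 1 is clear. For $v\ne v'$, the edge $av$ can meet the copy of $av'$ only near $a$. It does so once, with positive sign, exactly when $v\prec_av'$. Finally, circulations are linear combinations of cycles, and two closed plane curves in general position have signed intersection number $0$.
\end{proof}

We now build circulations from residues. Label $V_1$ by the $m$th roots of unity, and choose complex numbers $t_v$ that are algebraically independent over $\mathbb Q$. Let $\eps>0$ be small. Estimates in $\eps$ refer to $\eps\to0$ with everything else fixed. For variables $x$ and $s$, put
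\[
\xi=\eps(x+1/x),\qquad y=\xi+s,\qquad z=\xi+1/s,\qquad \tau=\xi+s+1/s .
\]
Let $f(T)=\prod_b(T-t_b)$, $g(T)=\prod_c(T-t_c)$, and $q_{bc}(\xi)=1-(t_b-\xi)(t_c-\xi)$. For generic $\xi$, the function $1/\bigl(sf(y)g(z)\bigr)$ of $s$ has simple poles at the \emph{nodes} $s_b=t_b-\xi$ and $s_c=1/(t_c-\xi)$, with residues
\begin{equation}\label{nu}
\nu_b=\frac{(t_b-\xi)^{n-1}}{f'(t_b)\prod_cq_{bc}(\xi)},\qquad
\nu_c=-\frac{(t_c-\xi)^{n-1}}{g'(t_c)\prod_bq_{bc}(\xi)} .
\end{equation}
The nodes $s_b$ and $s_c$ collide at the two roots of $q_{bc}$. By algebraic independence, the $2n^2$ roots of the polynomials $q_{bc}$ are distinct and nonzero. Hence the poles of
\[
R_v(x):=\frac{\nu_v}{x(x^h-x^{-h})}
\]
in $\mathbb C\setminus\{0\}$ are simple. There is one for each edge $av$, and there are four for each edge $cb$ at $v$.

\begin{defn}
An edge $av$ has one \emph{sample}, the point $p=(x,s)=(a,s_v)$. Its \emph{weight} is $w_p=\Res_{x=a}R_v=\nu_v/(ma^h)$, where $a^h=\pm1$. An edge $cb$ has four samples $p=(x,s_b)$, one for each $x$ at which $\xi$ is a root of $q_{bc}$. Their weights are the residues of $R_b$ at these values of $x$.
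\end{defn}

Two samples of $cb$ are \emph{large}, with $|x|$ of order $1/\eps$, and two are \emph{small}, with $|x|$ of order $\eps$. At each of them $\eps(x-1/x)$ has a nonzero limit, so
\begin{equation}\label{wt}
w_p=\frac{\Res_\xi\nu_b}{\eps(x-1/x)(x^h-x^{-h})}=O(\eps^h).
\end{equation}
At every sample, $w_p,y,z,\tau$ stay bounded as $\eps\to0$. Moreover $y=t_b$ at the samples of edges at $b$, and $z=t_c$ at the samples of edges at $c$.

Put $N=h+n-6$. A monomial $x^ky^\alpha z^\beta\tau^\gamma$ is \emph{admissible} if $|k|\le N$, $\alpha,\beta,\gamma\ge0$, $\alpha+\beta\le6$, and $\gamma\le n-7$.

\begin{lem}\label{flow}
If $F$ is admissible, then $\varphi(e)=\sum_pw_pF(p)$, summed over the samples of $e$, is a circulation.
\end{lem}

\begin{proof}
Write $F_v$ for $F$ evaluated at $s=s_v$. The exponents of $s$ in $F$ lie strictly between $-n$ and $n$. So $F/\bigl(sf(y)g(z)\bigr)$ is regular at $s=0$ and is $O(s^{-2})$ at infinity, and the residue theorem gives
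\[
\sum_v\nu_vF_v=0 .
\]
At $x=a$ this is the circulation condition at $a$. For $F=1$ it shows that $R_b$ and $R_c$ have opposite residues at the samples of $cb$.

It follows that the net inflow at $v$ is the sum of the residues of $R_vF_v$ at the samples of the edges at $v$. We check that there are no other residues. At $s=s_v$ we have
\[
\tau=t_v+\frac1{t_v-\xi},\qquad\{y,z\}=\Bigl\{t_v,\ \xi+\frac1{t_v-\xi}\Bigr\}.
\]
The pole of $F_v$ at $\xi=t_v$ has order less than $n$, and the numerator in \eqref{nu} cancels it. As $\xi\to\infty$ we have $\nu_v=O(\xi^{-n-1})$ and $F_v=O(x^k\xi^6)$. Since $|k|\le N$, the function $R_vF_v$ is bounded at $x=0$ and is $O(x^{-2})$ at infinity. So the net inflow is $0$.
\end{proof}

At $\xi=0$ the nodes are $u_b=t_b$ and $u_c=1/t_c$, and $sf(y)g(z)$ is a constant multiple of $s^{1-n}\prod_v(s-u_v)$. Hence $\nu_v(0)=\kappa\lambda_v$, where $\kappa\ne0$ does not depend on $v$ and
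\[
\lambda_v=\frac{u_v^{\,n-1}}{\prod_{v'\ne v}(u_v-u_{v'})} .
\]
Let $L$ be the span of the $(n-1)^2$ monomials $s^is'^{\,i'}$ with $|i|,|i'|<n/2$.

\begin{lem}\label{local}
For each $a$, the form $B_a(G,H)=\sum_{v\prec_av'}\lambda_v\lambda_{v'}G(u_v,u_{v'})H(u_v,u_{v'})$ is nondegenerate on $L$.
\end{lem}

\begin{proof}
Its determinant is a rational function of the algebraically independent numbers $u_v$, with rational coefficients. So it suffices to find one specialization where it is nonzero. Number $W$ as $0,\dots,2n-1$ in the order $\prec_a$, and take $u_v=\omega^v$ for a primitive $2n$th root of unity $\omega$. Then $\lambda_v=\omega^{nv}/2n$. For $|d|,|d'|<n$, summing geometric series gives
\[
\sum_{v<v'}\omega^{(n+d)v+(n+d')v'}
=\sum_{v'}\omega^{(n+d')v'}\,\frac{\omega^{(n+d)v'}-1}{\omega^{n+d}-1}
=\begin{cases}-2n/(1+\omega^d)&\text{if }d+d'=0,\\0&\text{otherwise.}\end{cases}
\]
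Thus $s^is'^{\,i'}$ pairs with $s^{-l}s'^{\,-l'}$ only when $i+i'=l+l'$, and then the value is a fixed nonzero multiple of $\omega^l/(\omega^i+\omega^l)$. The matrix of the form is therefore block diagonal. Up to column scaling, each block is a Cauchy matrix $\bigl(1/(\omega^i+\omega^l)\bigr)$ with distinct parameters $\omega^i$, and so is invertible.
\end{proof}

We can now prove Theorem~\ref{weighted}.

\begin{proof}
We work with ordered pairs $(p,p')$ of samples, belonging to edges $e,e'$, and use primes for the variables of $p'$. For a set $S$ of pairs, write
\[
\langle F\rangle_S=\sum_{(p,p')\in S}I(e,e')\,w_pw_{p'}\,F(p,p').
\]
Split the pairs for which $e$ crosses $e'$ into two sets. The set $\Omega'$ holds those whose samples are both large or both small, and $\Omega$ holds the rest. Then
\[
|\Omega|=2(X_0+4X_1+8X_2).
\]
Let $\Lambda$ be the set of pairs for which $e\ne e'$ share a vertex of $V_1$. Suppose $F$ is $(y-y')(z-z')$ times a Laurent polynomial, so that it vanishes when $e$ and $e'$ share a vertex of $W$. Suppose also that $F$ is a linear combination of products of an admissible monomial in $p$ and one in $p'$. Then Lemmas~\ref{pairing} and~\ref{flow} give
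\begin{equation}\label{key}
\langle F\rangle_\Omega=-\langle F\rangle_{\Omega'}-\langle F\rangle_\Lambda .
\end{equation}

\medskip\noindent\textbf{The matrix.} Let $\mathcal G$ consist of the $(n-6)^2$ polynomials
\[
(y-y')(z-z')\,y^\alpha y'^{\,\alpha'}\tau^\gamma\tau'^{\,\gamma'},\qquad
\alpha,\alpha'\in\{0,1\},\quad0\le\gamma,\gamma'\le n/2-4 .
\]
For $|j|\le N$ put $d_j=\min(h-1,N-j)$, and let $\mathcal F_j$ consist of the expressions
\begin{equation}\label{rows}
P=(x-x')^j\,x^ix'^{\,i'}\,G,\qquad G\in\mathcal G,\quad|2i+j|\le d_j,\quad|2i'+j|\le d_j .
\end{equation}
Negative $j$ is allowed, since $x\ne x'$ on $\Omega$. Let $M_\eps$ have rows and columns indexed by $\bigcup_j\mathcal F_j$, with entries $\langle PQ\rangle_\Omega$. Each pair in $\Omega$ contributes a matrix of rank at most one, so $\rank M_\eps\le|\Omega|$.

\medskip\noindent\textbf{Its limit.} For $P\in\mathcal F_j$ and $Q\in\mathcal F_{j'}$, put $k=j+j'$. Then $PQ=(x-x')^kx^lx'^{\,l'}GH$ with $G,H\in\mathcal G$ and
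\begin{equation}\label{range}
|2l+k|,\ |2l'+k|\le\min(2h-2,\,2N-k).
\end{equation}

Suppose $k<0$. On $\Omega$, either $x$ and $x'$ are distinct roots of unity or they have different orders of magnitude. Hence $|x-x'|^k=O(|xx'|^{k/2})$, and $PQ=O(|x|^{l+k/2}|x'|^{l'+k/2})$. Both exponents have absolute value less than $h$, so the entry is bounded by \eqref{wt}.

Suppose $k\ge0$. The exponents of $x$ in $(x-x')^kx^lx'^{\,l'}$ lie in $[l,l+k]$, which is contained in $[-N,N]$ by \eqref{range}. The same holds for $x'$, and the exponents in $GH$ are within the admissible range. So \eqref{key} applies to $PQ$. The factor $(x-x')^kx^lx'^{\,l'}$ is homogeneous of degree $k+l+l'$, and $|k+l+l'|\le2h-2$. On $\Omega'$ it is therefore $O(\eps^{2-2h})$, and \eqref{wt} gives $\langle PQ\rangle_{\Omega'}=O(\eps^2)$. Also $x=x'$ on $\Lambda$, so $\langle PQ\rangle_\Lambda=0$ when $k>0$.

Thus $M_\eps$ is bounded, and along some sequence $\eps\to0$ it tends to a matrix $M$ with $\rank M\le|\Omega|$. The block $M_{j,j'}$ vanishes whenever $j+j'>0$. So $M$ is block triangular once the order of its column blocks is reversed, and
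\begin{equation}\label{tri}
|\Omega|\ge\sum_{|j|\le N}\rank M_{j,-j}.
\end{equation}

\medskip\noindent\textbf{The blocks.} For $G\in\mathcal G$, let $G_0(s,s')$ be its value at $\xi=\xi'=0$. These values lie in $L$. They are linearly independent, because $1$ and $s$ are independent over $\mathbb C(s+1/s)$. To $P$ as in \eqref{rows} assign the vector
\[
\widehat P=(a^{i+i'}G_0)_{a\in V_1}\in L^{V_1}.
\]
On $\Lambda$ we have $x=x'=a$ and $\xi=\xi'\to0$. By \eqref{key} and property 2 of Lemma~\ref{pairing}, the entries of $M_{j,-j}$ are therefore $-(\kappa/m)^2B(\widehat P,\widehat Q)$, where $B=\bigoplus_aB_a$. By Lemma~\ref{local}, $B$ is a nondegenerate form on a space of dimension $m(n-1)^2$.

In $\mathcal F_j$ the sum $i+i'$ takes at least $2d_j-1$ consecutive values, and $2d_j-1<m$. Distinct exponents modulo $m$ give independent vectors $(a^\ell)_{a\in V_1}$. So the vectors $\widehat P$ with $P\in\mathcal F_j$ span a space of dimension at least $(2d_j-1)(n-6)^2$. Since $2d_{-|j|}=m-2$, Sylvester's rank inequality gives
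\[
\rank M_{j,-j}\ge(2d_{|j|}+m-4)(n-6)^2-m(n-1)^2=2d_{|j|}n^2-O(m^2).
\]
Finally, $\sum_{|j|\le N}d_{|j|}=(h-1)(2N-h+1)=\frac14m^2+mn+O(m)$. Substituting in \eqref{tri}, we obtain
\[
2(X_0+4X_1+8X_2)\ge2n^2\bigl(\tfrac14m^2+mn\bigr)-O(m^3).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{zeta}}\label{s4}

The probability $1/8$ below is due to Moon \cite{M}. We obtain it by Wendel's device of changing signs \cite{W}.

\begin{proof}
Four random points on the sphere almost surely satisfy a linear relation that is unique up to scale and has no zero coefficient. The arcs $p_1p_2$ and $p_3p_4$ cross exactly when its signs are $\pm(+,+,-,-)$. Replacing a point by its antipode preserves the distribution and changes one sign, so the arcs cross with probability $2/16$. There are asymptotically $\frac12\binom r2^2n^4$ pairs of independent edges, and hence $\sigma(r,n)\sim r^2(r-1)^2n^4/64$.

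As observed in \cite{G}, four vertices carry at most one crossing in a good drawing, and placing the parts consecutively on a circle gives a crossing on every four vertices that span two independent edges. Hence
\[
\CRN(K_{r\times n})=\binom r2\binom n2^2+r\binom{r-1}2\binom n2n^2+\binom r4n^4\sim\frac{r(r-1)(r^2+r-3)}{24}\,n^4 .
\]
Dividing gives the stated limit.
\end{proof}

\end{document}
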